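\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fdif}{\partial_t^{\alpha}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Traveling waves for a time-fractional diffusion equation]
{Convergence to traveling waves for a bistable time-fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of fronts for the equation
$$
\fdif u=u_{xx}+f(u),\qquad x\in\R,\ t>0,
$$
with the Caputo derivative of order $\alpha\in(0,1)$ and an unbalanced bistable nonlinearity $f$. First, we prove that every solution with a front-like initial value $a$ approaches the traveling wave profile, centered at the front position $X(t)$, uniformly in $x$. The error is exactly of order $t^{-\alpha}$. This is the fractional counterpart of the Fife--McLeod theorem, and it settles a problem posed by Kitamachi and Ishii. Second, we show that, unlike in the parabolic case, the front can run away from every wave. If $c$ is the wave speed, then $X(t)-ct$ has a finite limit if and only if $\int_1^\infty a(x)x^{-\alpha}dx<\infty$, and otherwise
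$$
X(t)-ct\sim\kappa\int_1^{ct}a(x)x^{-\alpha}\,dx,\qquad \kappa=\kappa(\alpha,f)>0 .
$$
For exponentially decaying data, the convergence near the front is exponentially fast. The proofs are based on the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Diffusion equations with a fractional time derivative are standard models of transport with memory. A main task of their theory is to find out which qualitative properties of parabolic equations they retain. The maximum principle is one such property. Its weak form for the Caputo derivative was proved in \cite{Lu}, and strong forms were obtained in \cite{Za} and \cite{LRY}. In \cite{LY}, Luchko and Yamamoto removed the sign condition on the zeroth-order coefficient. This is the form needed for nonlinear equations, because the difference of two solutions satisfies a linear equation whose coefficient may change sign.

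In the parabolic theory, a central application of the maximum principle is the description of fronts \cite{AW,FM}. Let $f$ be bistable, with stable zeros $0$ and $1$ and an unstable zero $\theta$. Fife and McLeod \cite{FM} proved that a solution of $u_t=u_{xx}+f(u)$ whose initial value is above $\theta$ near $-\infty$ and below $\theta$ near $+\infty$ converges exponentially fast to one traveling wave $U(x-ct-b)$. Their theorem was extended to equations that are nonlocal in space in \cite{Ch} and to equations with a bounded delay in \cite{SZ}.

The Caputo equation is not invariant under time shifts, and its memory kernel is not integrable. Traveling waves solve only the limit equation in which the initial time is moved to $-\infty$. Waves for subdiffusion models were studied in \cite{NVN}, and for the time-fractional Fisher--KPP equation in \cite{Is1}. Convergence to a wave profile, in the frame of the front, was proved in \cite{Is2} for the time-fractional Amari model, by a reduction special to that model. The work closest to ours is the recent paper \cite{KI} by Kitamachi and Ishii. They proved the existence, uniqueness and monotonicity of the wave profile for the bistable equation
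$$
\fdif u=u_{xx}+f(u),\qquad x\in\R,\ t>0 .
$$
They left two problems open: whether solutions of the Cauchy problem converge to this wave, and at what rate.

In this paper, we solve both problems for the whole Fife--McLeod class of initial values, and also for localized initial values that lead to invasion. The shape of the solution always converges, and the rate is exactly $t^{-\alpha}$. The position of the front behaves in a new way. The initial value $a$ acts for all times as a source $a(x)t^{-\alpha}/\Gamma(1-\alpha)$, which pushes the front forward. We find the exact condition on $a$ under which the total displacement is finite, and its asymptotics when it is infinite. In particular, the Fife--McLeod theorem in its classical form is false for every $\alpha\in(0,1)$.

Because of this drift, a solution cannot in general be trapped between two waves, which is the starting point in \cite{FM,Ch,SZ}. We argue as follows. As in \cite{LY}, we add a multiple of $u$ to both sides and obtain an order-preserving integral equation, of the type used for epidemic fronts in \cite{Di}. We classify its front-like entire solutions by the sliding method \cite{BN}, following the Liouville theorem of Berestycki and Hamel \cite{BH}. We then show that the solution looks like a wave near its leading edge at some large time, and that this property perpetuates itself. The rate comes from a blow-up argument in the spirit of \cite{Si}. There we let the phase of the wave depend on $x$ and not on $t$, so that the memory produces no error. The drift is computed from a flux identity in $x$.

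Section \ref{sec2} contains the setting and the results. In Section \ref{sec3}, we study the solution mapping and prove the key lemmas on entire solutions. The main results are derived from them in Section \ref{sec4}, and the last section collects some remarks.

\section{Problem formulation and main results}\label{sec2}

Let $0<\alpha<1$. We consider the Cauchy problem
\begin{equation}\label{P}
\fdif u=u_{xx}+f(u),\quad x\in\R,\ t>0,\qquad u(x,0)=a(x),
\end{equation}
where
$$
\fdif u(x,t)=\frac1{\Gamma(1-\alpha)}\,\partial_t\int_0^t(t-\tau)^{-\alpha}\bigl(u(x,\tau)-a(x)\bigr)d\tau
$$
and $a:\R\to[0,1]$ is measurable. Throughout, $f\in C^2[0,1]$ and, for some $\theta\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(\theta)=f(1)=0,\qquad f<0\ \text{on }(0,\theta),\qquad f>0\ \text{on }(\theta,1),\\
f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f(v)\,dv>0 .
\end{gathered}
\end{equation}
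An example is $f(v)=v(1-v)(v-\theta)$ with $\theta<1/2$. The problem \eqref{P} has a unique mild solution $u$ with values in $[0,1]$, and $u$ is continuous for $t>0$; see Lemma \ref{l1}.

The profile of a traveling wave $U(x-ct)$ with $c>0$ satisfies
\begin{equation}\label{W}
c^\alpha\DD U=U''+f(U),\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(+\infty)=0,
\end{equation}
where
$$
\DD U(z)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{U(z)-U(z+y)}{y^{1+\alpha}}\,dy .
$$
There is exactly one such pair $(c,U)$ with a decreasing $U$. This result is due to \cite{KI}. To keep the paper self-contained, we prove it under the hypotheses \eqref{f} in Lemmas \ref{l2} and \ref{l5}.

We assume that
\begin{equation}\label{H}
\limsup_{x\to+\infty}a(x)<\theta
\qquad\text{and}\qquad
u(\cdot,t)\to1\ \text{locally uniformly as }t\to\infty .
\end{equation}
The second condition says that invasion takes place. By Lemma \ref{l6}, it holds whenever $a\ge a_0>\theta$ on an interval whose length exceeds a constant depending on $a_0$, $\alpha$ and $f$. In particular, \eqref{H} holds for all \emph{front-like} initial values, that is, if
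\begin{equation}\label{FL}
\limsup_{x\to+\infty}a(x)<\theta<\liminf_{x\to-\infty}a(x).
\end{equation}
The position of the front is
$$
X(t)=\sup\{x:\ u(x,t)=\tfrac12\}.
$$
Our first result describes the shape of the solution.

\begin{theorem}\label{t1}
Let \eqref{H} hold. Then there is $C>0$ such that, for all large $t$, the position $X(t)$ is finite and
\begin{equation}\label{rate}
C^{-1}t^{-\alpha}\le\sup_{x\ge0}\bigl|u(x,t)-U(x-X(t))\bigr|\le Ct^{-\alpha}.
\end{equation}
If \eqref{FL} holds, the supremum may be taken over all $x\in\R$.
\end{theorem}

The second result describes the position. We put
$$
I(r)=\int_1^r a(x)\,x^{-\alpha}\,dx .
$$

\begin{theorem}\label{t2}
There is $\kappa>0$, depending only on $\alpha$ and $f$, such that the following holds under \eqref{H}. If $I(\infty)<\infty$, then $X(t)-ct$ has a finite limit as $t\to\infty$. If $I(\infty)=\infty$, then
$$
\lim_{t\to\infty}\frac{X(t)-ct}{I(ct)}=\kappa .
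$$
\end{theorem}

A formula for $\kappa$ is given in \eqref{kappa}. The two theorems show exactly when the conclusion of Fife and McLeod remains valid.

\begin{corollary}\label{c1}
Let \eqref{FL} hold. There is $b\in\R$ with
$$
\sup_{x\in\R}|u(x,t)-U(x-ct-b)|\to0\qquad(t\to\infty)
$$
if and only if $I(\infty)<\infty$. If $a(x)\to a_+\in(0,\theta)$ as $x\to+\infty$, then $X(t)-ct\sim\kappa a_+(ct)^{1-\alpha}/(1-\alpha)$.
\end{corollary}

For rapidly decaying data, the slowly decaying part of the error stays near the origin.

\begin{corollary}\label{c2}
Let \eqref{H} hold, and let $a(x)$ decay exponentially as $x\to+\infty$. Then there are $b\in\R$ and $C,\eta>0$ such that
$$
|u(x,t)-U(x-ct-b)|\le Ct^{-\alpha}e^{-\eta x},\qquad x\ge0,\ t\ge1 .
$$
\end{corollary}

Thus the convergence is exponentially fast in the region $x\ge\ep t$, for every $\ep>0$. If $a$ has compact support and invasion takes place, the corollary applies on both half-lines. The solution then converges to a pair of diverging waves.

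\section{Solution mapping and entire solutions}\label{sec3}

\subsection{The integral equation}
Let $p_s(x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}$, and let
$$
\Phi(r)=\sum_{n=0}^\infty\frac{(-r)^n}{n!\,\Gamma(1-\alpha-\alpha n)}
$$
be the Wright function. We use the following known facts, see \cite{MLP}. The function $\Phi$ is entire, is positive on $[0,\infty)$, and decays there faster than any exponential. For $s>0$, the functions $h_s(t)=\alpha st^{-1-\alpha}\Phi(st^{-\alpha})$ and $t^{-\alpha}\Phi(st^{-\alpha})$ of $t>0$ have the Laplace transforms $e^{-s\zeta^\alpha}$ and $\zeta^{\alpha-1}e^{-s\zeta^\alpha}$, respectively.

Put $M=1+2\max|f'|$ and $F(v)=v+f(v)/M$. Then $F$ maps $[0,1]$ onto itself and $1/2\le F'\le3/2$. For $t>0$, define
\begin{align*}
G(x,t)&=M\int_0^\infty e^{-Ms}p_s(x)h_s(t)\,ds,\\
(Sa)(x,t)&=t^{-\alpha}\int_0^\infty e^{-Ms}\Phi(st^{-\alpha})\,(p_s*a)(x)\,ds,
\end{align*}
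and put $Sa=0$ for $t\le0$. For functions on $\R^2$, let
$$
(Kv)(x,t)=\int_0^\infty\!\!\int_\R G(y,\tau)\,v(x-y,t-\tau)\,dy\,d\tau .
$$
The kernel $G$ is a strictly positive probability density on $\R\times(0,\infty)$. Its Fourier--Laplace transform is $M/(M+\xi^2+\zeta^\alpha)$. With
$$
H(x)=\int_0^\infty e^{-Ms}p_s(x)\,ds=\frac{e^{-\sqrt M|x|}}{2\sqrt M},
$$
the definitions give
\begin{equation}\label{G}
\int_0^\infty G(y,\tau)\,d\tau=MH(y),\qquad
\int_\R G(y,\tau)e^{|y|/2}dy\le C\tau^{-1-\alpha}.
\end{equation}
Since $\Phi$ is bounded and $|\Phi(r)-\Phi(0)|\le Cr$, we also have
\begin{equation}\label{S}
0\le Sa\le Ct^{-\alpha}H*a,\qquad
\Bigl|Sa-\frac{t^{-\alpha}}{\Gamma(1-\alpha)}H*a\Bigr|\le Ct^{-2\alpha}\,e^{-|\cdot|/2}*a .
\end{equation}
The function $G(y,\tau)e^{|y|/2}$ is integrable. Hence $K$ maps the functions bounded by $e^{|x|/2}$ to a locally equicontinuous family, and the functions bounded by $1$ to a uniformly equicontinuous family.

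After adding $Mu$ to both sides, \eqref{P} takes the form
\begin{equation}\label{IE}
u=KF(u)+Sa,\qquad u=0\ \text{ for }t\le0 .
\end{equation}
By a mild solution we mean a solution of \eqref{IE}.

\begin{lemma}\label{l1}
The equation \eqref{IE} has a unique solution $u=u_a$ with values in $[0,1]$. It is continuous for $t>0$ and has the following properties.
\begin{itemize}
\item[(i)] If $a\le\tilde a$, then $u_a\le u_{\tilde a}$.
\item[(ii)] $|u_a-u_{\tilde a}|\le C_Tt^{-\alpha}H*|a-\tilde a|$ for $0<t\le T$.
\item[(iii)] If $a$ is a constant, then $u_a$ does not depend on $x$. As $t\to\infty$, it tends to $0$ if $a<\theta$, and to $1$ if $a>\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The Laplace transform shows that $K1_{\{t>0\}}+S1=1_{\{t>0\}}$. So the map $u\mapsto KF(u)+Sa$ preserves the set of functions with values in $[0,1]$ that vanish for $t\le0$. It is increasing in $u$ and in $a$. For large $\zeta$, it is a contraction in the norm $\sup e^{-\zeta t}|u|$, because
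\begin{equation}\label{exp}
Ke^{\zeta t}=\frac{M}{M+\zeta^\alpha}\,e^{\zeta t}.
\end{equation}
This proves existence, uniqueness and (i). Both terms on the right of \eqref{IE} are continuous for $t>0$.

Next, $w=|u_a-u_{\tilde a}|$ satisfies $w\le2Kw+S|a-\tilde a|$. We iterate this inequality, use \eqref{exp} for the remainder, and sum the series by the Laplace transform. The result is
$$
w\le t^{-\alpha}\int_0^\infty e^{Ms}\Phi(st^{-\alpha})\,p_s*|a-\tilde a|\,ds .
$$
Since $\Phi(st^{-\alpha})\le C_Te^{-2Ms}$ for $t\le T$, we obtain (ii).

If $a<\theta$ is a constant, then $F(a)\le a$, and the iteration gives $u_a\le a$. By \eqref{IE}, the number $v=\limsup_{t\to\infty}u_a$ satisfies $v\le F(v)$. As $v<\theta$, this forces $v=0$. The case $a>\theta$ is symmetric.
\end{proof}

We call $v:\R^2\to[0,1]$ an \emph{entire solution} if $v=KF(v)$. The \emph{translate} of a function $v$ by $(y,s)$ is $v(\cdot+y,\cdot+s)$. All limits of translates are locally uniform, and we pass to subsequences without changing the notation. By equicontinuity, any sequence of entire solutions has a limit, which is an entire solution. By \eqref{S}, the same is true for translates of solutions of \eqref{IE} by points $(x_j,t_j)$ with $t_j\to\infty$.

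\subsection{The wave profile}

\begin{lemma}\label{l2}
The problem \eqref{W} has a solution with $c>0$ and $V:=-U'>0$. Moreover, for some $\lambda>0$,
\begin{equation}\label{tails}
U(z)\le Ce^{-\lambda z},\qquad V(z)\le C(1+|z|)^{-1-\alpha},\qquad z\in\R .
\end{equation}
The function $U(x-ct)$ is an entire solution.
\end{lemma}

\begin{proof}
Extend $f$ to a $C^2$ function on $\R$ with bounded first and second derivatives, and put $\mu=-f'(0)$. Let $J^\beta$ be the fractional integral of order $\beta$ with lower limit $-\infty$, so that $J^\beta e^{ks}=k^{-\beta}e^{ks}$ for $k>0$. For $\omega\in[0,1/\mu]$, consider
\begin{equation}\label{shoot}
P''=(1-\mu\omega)J^{1-\alpha}P'-\omega f(P),\qquad P=e^s+O(e^{2s})\ \text{ as }s\to-\infty .
\end{equation}
With $P=e^s+W$ and $f_1(v)=f(v)+\mu v=O(v^2)$, the integrated equation reads
$$
W=(1-\mu\omega)J^{2-\alpha}W+\mu\omega J^2W-\omega J^2f_1(e^s+W).
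$$
In the norm $\sup_{s\le s_0}e^{-2s}|W|$, the linear part has norm at most $1/2$. So the right side is a contraction on a ball if $-s_0$ is large, uniformly in $\omega$. The solution continues to $\R$ as the solution of a Volterra equation with a Lipschitz nonlinearity. It belongs to $C^3$, depends continuously on $\omega$ in $C^1_{\rm loc}$, and satisfies $P'=e^s+O(e^{2s})$ at $-\infty$ uniformly in $\omega$.

Let $A$ be the set of $\omega$ for which there is $s_1$ with $P'>0$ on $(-\infty,s_1]$ and $P(s_1)>1$. Let $B$ be the set of $\omega$ for which there is $s_1$ with $P<1$ on $(-\infty,s_1]$ and $P'(s_1)<0$. These sets are relatively open and disjoint. For $\omega=0$ we have $P=e^s$, so $0\in A$. For $\omega=1/\mu$ we have $\mu P'^2=-2\int_0^Pf$, so $1/\mu\in B$ by \eqref{f}. Hence some $\omega\in(0,1/\mu)$ lies in neither set. We fix this $\omega$.

Suppose that $P'$ has a first zero $s_1$. Then $P''(s_1)\le0$, and $P(s_1)\le1$ because $\omega\notin A$. By \eqref{shoot}, $f(P(s_1))>0$, so $P(s_1)<1$. As $\omega\notin B$, it follows that $P''(s_1)=0$. Differentiating \eqref{shoot} and integrating by parts, we find
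$$
P'''(s_1)=-\frac{\alpha(1-\mu\omega)}{\Gamma(1-\alpha)}\int_0^\infty\frac{P'(s_1-y)}{y^{1+\alpha}}\,dy<0 .
$$
This is incompatible with $P'>0$ to the left of $s_1$. Thus $P'>0$ and $P<1$ on $\R$. Passing to the limit in the translates of \eqref{shoot}, in the sense of distributions, we see that $P(+\infty)$ is a zero of $f$. It exceeds $\theta$, since otherwise $P$ would be convex and unbounded. So $P(+\infty)=1$.

Put $\lambda=\omega^{-1/2}$, $c^\alpha=\lambda^{2-\alpha}(1-\mu\omega)$ and $U(z)=P(s_*-\lambda z)$, where $P(s_*)=1/2$. Then \eqref{W} and the first bound in \eqref{tails} hold. On each half-line $[z,\infty)$ we have
$$
\|\DD U\|_\infty\le C\|U'\|_\infty^{\alpha},\qquad \|U'\|_\infty^2\le C\|U''\|_\infty .
$$
Together with \eqref{W}, this shows that $U'$ and $U''$ are bounded on $\R$. Hence $V\to0$ at $\pm\infty$, and $c^\alpha\DD V-V''-f'(U)V=0$.

The function $w_1(z)=(1+z^2)^{-(1+\alpha)/2}$ satisfies $|\DD w_1|+|w_1''|\le Cw_1$. To see this for large $|z|$, split the integral at $y=|z|/2$. Therefore, for small $\ep$, the function $w(z)=w_1(\ep z)$ satisfies $c^\alpha\DD w-w''-f'(U)w>0$ outside a compact interval, outside which also $f'(U)<0$. Choose $C$ with $V\le Cw$ on this interval. Then $V-Cw$ cannot have a positive maximum, which proves the second bound in \eqref{tails}.

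Finally, $K(M\varphi-\varphi''+c^\alpha\DD\varphi)=M\varphi$ for functions $\varphi=\varphi(x-ct)$. For Schwartz functions $\varphi$ this follows by the Fourier transform, and for $\varphi\in C_b^2$ by approximation. Taking $\varphi=U$ gives the last assertion.
\end{proof}

By a \emph{wave} we mean a function $U(x-ct-b)$ with $b\in\R$. We fix $q<1$ and $\delta\in(0,1/4)$ such that
\begin{equation}\label{delta}
F'\le q\ \text{ on }[0,\delta]\cup[1-\delta,1],\qquad |U(\pm c/2)-\tfrac12|>\delta .
\end{equation}
We also fix $R>0$ with $U(R)<\delta/2$ and $U(-R)>1-\delta/2$.

\subsection{Key lemmas}
We start with the maximum principles for entire solutions.

\begin{lemma}\label{l3}
Let $v_1,v_2$ be entire solutions.
\begin{itemize}
\item[(i)] If $v_1\le v_2$ for $t\le0$, with equality at one point of this half-plane, then $v_1\equiv v_2$ on $\R^2$.
\item[(ii)] Suppose that at each point with $t\le0$ at least one of the inequalities $v_1\le v_2$, $v_1\le\delta$, $v_2\ge1-\delta$ holds. Then $v_1\le v_2$ for $t\le0$.
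\end{itemize}
In particular, an entire solution which is at most $\delta$ for $t\le0$ equals $0$, and one which is at least $1-\delta$ for $t\le0$ equals $1$.
\end{lemma}

\begin{proof}
Let equality hold at $(x_0,t_0)$. Since $G>0$ and $F$ is strictly increasing, $v_1=v_2$ for $t\le t_0$. Then $\sup e^{-\zeta t}|v_1-v_2|$ is finite, and by \eqref{exp} it vanishes for large $\zeta$. This is (i). In (ii), we have $F(v_1)-F(v_2)\le q(v_1-v_2)^+$ for $t\le0$. Hence the supremum of $(v_1-v_2)^+$ over $t\le0$ is at most $q$ times itself.
\end{proof}

\begin{lemma}\label{l4}
Let $v_1,v_2$ be entire solutions, $\ell\ge0$ and $Y:(-\infty,0]\to\R$. Suppose that, for $t\le0$,
$$
v_1\le\delta\ \text{ if }x\ge Y(t)+\ell,\qquad v_2\ge1-\delta\ \text{ if }x\le Y(t)-\ell .
$$
Let $h^*$ be the infimum of all $h$ such that $v_1(x,t)\le v_2(x-h',t)$ whenever $h'\ge h$, $x\in\R$ and $t\le0$. Then $h^*\le2\ell$. If $h^*>-\infty$, there are points $(x_j,t_j)$, with $t_j\le0$ and $x_j-Y(t_j)$ bounded, such that the translates of $v_1$ and of $v_2(\cdot-h^*,\cdot)$ by these points have a common limit.
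\end{lemma}

\begin{proof}
The bound $h^*\le2\ell$ follows from Lemma \ref{l3}(ii). Let $h^*$ be finite, and consider the set
$$
\Sigma=\{(x,t):\ t\le0,\ Y(t)-\ell+h^*-1\le x\le Y(t)+\ell\}.
$$
If $h\ge h^*-1$, then at each point outside $\Sigma$ with $t\le0$ we have $v_1\le\delta$ or $v_2(x-h,t)\ge1-\delta$. Suppose that $v_2(\cdot-h^*,\cdot)-v_1$ had a positive lower bound on $\Sigma$. By uniform continuity, $v_2(\cdot-h,\cdot)\ge v_1$ on $\Sigma$ for all $h$ close to $h^*$. Lemma \ref{l3}(ii) would then contradict the definition of $h^*$. So this difference tends to $0$ along a sequence in $\Sigma$. The corresponding limits of translates are ordered for $t\le0$ and agree at the origin. They coincide by Lemma \ref{l3}(i).
\end{proof}

The next lemma contains the nonlinear Liouville theorem. It also implies that the pair $(c,U)$ is unique.

\begin{lemma}\label{l5}
Let $v$ be an entire solution. All hypotheses below refer to $t\le0$.
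\begin{itemize}
\item[(i)] If $v\not\equiv0$ and $v\le\delta$ for $x\ge ct$, then there are $t_j\le0$ such that the translates of $v$ by $(ct_j,t_j)$ converge to a wave.
\item[(ii)] If $c'>c$ and $v\le\delta$ for $x\ge c't$, then $v\equiv0$. If $c'<c$ and $v\ge1-\delta$ for $x\le c't$, then $v\equiv1$.
\item[(iii)] Suppose that $v\le\delta$ for $x\ge Y(t)+\ell$ and $v\ge1-\delta$ for $x\le Y(t)-\ell$, where $\sup_{|t-t'|\le1}|Y(t)-Y(t')|<\infty$. Then $v$ is a wave.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{l4} with $v_1=v$, $v_2=U(x-ct)$ and $Y(t)=ct$. Here $h^*$ is finite, because $v(0,0)>0$ by Lemma \ref{l3}(i).

(ii) Let $c'>c$ and $v\not\equiv0$. Then (i) applies. Since $t_j\le0$, the translates by $(ct_j,t_j)$ are also at most $\delta$ for $x\ge c't$, $t\le0$. No wave has this property, because $U(c't-ct-b)\to1$ as $t\to-\infty$. The second statement is proved in the same way, using Lemma \ref{l4} with $v_1=U(x-ct)$ and $v_2=v$.

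(iii) Fix $\tau>0$. Apply Lemma \ref{l4}, with a larger $\ell$, to $v_1=v$ and $v_2=v(\cdot,\cdot-\tau)$. Clearly $h^*$ is finite. We obtain a limit $\tilde v$ of translates of $v$ such that
$$
\tilde v(x,t)=\tilde v(x-h^*,t-\tau).
$$
There is $\ell_1$ such that, for $-\tau\le t\le0$, we have $\tilde v\le\delta$ if $x\ge\ell_1$ and $\tilde v\ge1-\delta$ if $x\le-\ell_1$. By periodicity, there is $\ell_2$ such that, for all $t$,
$$
\tilde v\le\delta\ \text{ if }x\ge h^*t/\tau+\ell_2,\qquad \tilde v\ge1-\delta\ \text{ if }x\le h^*t/\tau-\ell_2 .
$$
Now (ii) gives $h^*=c\tau$. Hence $v(x,t)\le v(x-c\tau,t-\tau)$ for $t\le0$. Exchanging the roles of $v_1$ and $v_2$ gives the opposite inequality. As $\tau$ is arbitrary, $v$ is a function of $x-ct$ for $t\le0$. By (i), it coincides with a wave for $t\le0$, and by Lemma \ref{l3}(i) it does so everywhere.
\end{proof}

We return to the Cauchy problem and show that a large region in which $u$ is close to $1$ expands.

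\begin{lemma}\label{l6}
For each $c'\in(0,c)$ there is $L_0$, independent of $a$, with the following property. Let $L\ge L_0$ and $s\ge2L$. If $u>1-\delta$ on $[y-L,y+L]\times[s-L,s]$, then
$$
u(x,t)>1-\delta\qquad\text{for } t\ge s,\ |x-y|\le L+c'(t-s),
$$
and $u(\cdot,t)\to1$ locally uniformly. For each $a_0>\theta$, the hypothesis is satisfied with $L=L_0$ and some $s=s(a_0)$ whenever $a\ge a_0$ on a sufficiently long interval centered at $y$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails for solutions $u_j$ and parameters $y_j,s_j$ and $L_j\to\infty$. Let $(x_j,t_j)$ be an earliest point of the cone at which $u_j=1-\delta$. By reflection, we may assume that $x_j\ge y_j$. The translates of $u_j$ by $(x_j,t_j)$ converge to an entire solution $v$ with $v(0,0)=1-\delta$ and with $v\ge1-\delta$ for $x\le c't$, $t\le0$. This contradicts Lemma \ref{l5}(ii).

Once $u>1-\delta$ in the cone, every limit of translates by $(0,t_j)$ with $t_j\to\infty$ is at least $1-\delta$. By Lemma \ref{l3}, it equals $1$. The last assertion follows from Lemma \ref{l1}: use (i) to replace $a$ by $a_0$ on the interval and by $0$ outside, and then use (ii) and (iii) with $\tilde a\equiv a_0$.
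\end{proof}

Finally, we need a Liouville theorem for the linearized equation. Put $\gamma(z)=F'(U(z))$, so that $\gamma(z)\le q$ for $|z|\ge R$. As functions on $\R^2$, both $\gamma$ and $V$ are evaluated at $z=x-ct$. Differentiating $U=KF(U)$ gives $V=K(\gamma V)$.

\begin{lemma}\label{l7}
Let $\phi$ be continuous on $\R^2$ and $\phi=K(\gamma\phi)$. Suppose that for each integer $n$ there is $\beta_n\in\R$ with $|\phi-\beta_nV|\le1$ on the strip $|x-n|\le1$. Then $\phi$ is a constant multiple of $V$.
\end{lemma}

\begin{proof}
We first make an observation. Let $\varphi=K(\gamma\varphi)$ be continuous, with $|\varphi|\le C(1+|x|)$, and let $\varphi$ be bounded above for $t\le0$. Put
$$
\beta(\varphi)=\sup\{\varphi/V:\ |x-ct|\le R,\ t\le0\}.
$$
Then $w=\varphi-\beta(\varphi)V$ satisfies $\gamma w\le qw^+$ for $t\le0$. As in Lemma \ref{l3}, it follows that $w\le0$ for $t\le0$. If the supremum is attained at a time $t_0$, then $w=0$ for $t\le t_0$. If in addition $\varphi$ is bounded, then $w\equiv0$ by \eqref{exp}.

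The hypothesis gives $|\beta_{n+1}-\beta_n|\le2/V(0)$. Fix $\tau>0$ and write
$$
\phi_\tau(x,t)=\phi(x,t)-\phi(x-c\tau,t-\tau).
$$
This is a bounded solution. Let $\beta=\beta(\phi_\tau)$, and let $t_j\le0$ be the times of a maximizing sequence. Let $n_j$ be the integer part of $ct_j$. The functions $\phi(\cdot+ct_j,\cdot+t_j)-\beta_{n_j}V$ are solutions bounded by $C(1+|x|)$. They converge to a solution $\tilde\phi$. We have $\beta(\tilde\phi_\tau)=\beta$, and this supremum is attained. Hence $\tilde\phi_\tau\equiv\beta V$.

It follows that $\tilde\phi-\beta xV/(c\tau)$ is invariant under the translation by $(c\tau,\tau)$. It is bounded for $0\le x\le c\tau$, and so it is bounded on $\R^2$. Since $zV(z)$ is bounded, we conclude that
$$
\tilde\phi=\beta tV/\tau+O(1).
$$
Suppose that $\beta\ne0$. Then $\beta\tilde\phi$ is bounded above for $t\le0$, and it tends to $-\infty$ as $t\to-\infty$ with $|x-ct|\le R$. So the supremum $\beta(\beta\tilde\phi)$ is attained, and $\tilde\phi$ is a multiple of $V$ for all sufficiently negative $t$. This contradicts $\tilde\phi_\tau=\beta V$.

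Thus $\beta=0$, and $\phi_\tau\le0$ for $t\le0$. The same argument applies to $-\phi$, so $\phi_\tau\equiv0$ for every $\tau$. Hence $\phi$ is a function of $x-ct$, and it is bounded because it is bounded on the line $x=0$. The supremum $\beta(\phi)$ is now attained, and the lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec4}

From now on, $u$ is a fixed solution satisfying \eqref{H}, and constants may depend on $u$.

\subsection{Convergence of the shape}
Choose $a_0$ with $\limsup_{x\to+\infty}a<a_0<\theta$. We compare $u$ with the solution for $\min\{a,a_0\}$ and apply Lemma \ref{l1}. This gives $T_0>0$ such that, for every $T\ge T_0$,
\begin{equation}\label{far}
u<\delta\ \text{ on }[x_T,\infty)\times[T_0,T]\quad\text{for some }x_T .
\end{equation}
By Lemma \ref{l6}, for every $c'\in(0,c)$,
\begin{equation}\label{cone}
u(x,t)>1-\delta\quad\text{for }|x|\le c't\text{ and all large }t .
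\end{equation}
In particular, $X(t)$ is finite for large $t$. Under \eqref{FL}, Lemma \ref{l6} applies with one and the same $s$ to all sufficiently negative $y$. In that case, \eqref{cone} holds for all $x\le c't$.

\begin{proposition}\label{p1}
As $t\to\infty$,
$$
\sup_{x\ge-ct/2}|u(x,t)-U(x-X(t))|\to0,
$$
and $X(t+\tau)-X(t)\to c\tau$ locally uniformly in $\tau$. Under \eqref{FL}, the supremum may be taken over $\R$.
\end{proposition}

\begin{proof}
\emph{Step 1. A wave appears at the leading edge.} Let $c_j\uparrow c$ and $E=\{(x,t):t\ge T_0,\ u\ge\delta\}$. By \eqref{cone}, the function $x-c_jt$ is unbounded above on $E$. By \eqref{far}, it attains a maximum on $E\cap\{t\le T\}$ for each large $T$. Taking $T$ large, we find $(x_j,t_j)\in E$ with $t_j\ge j$ and
$$
u(x,t)<\delta\qquad\text{for }x-x_j>c_j(t-t_j),\ T_0\le t\le t_j .
$$
The limit $v$ of the translates by $(x_j,t_j)$ satisfies $v(0,0)\ge\delta$, and $v\le\delta$ for $x\ge ct$, $t\le0$. By Lemma \ref{l5}(i), there are $\tau_i\le0$ such that the translates of $v$ by $(c\tau_i,\tau_i)$ converge to some $U(x-ct-b)$. Put
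$$
(\hat y_i,\hat s_i)=(x_j+c\tau_i+b,\ t_j+\tau_i),
$$
where $j=j(i)$ is very large; in particular, $(c-c_j)|\tau_i|<1$. Then $\hat s_i\to\infty$ and
\begin{equation}\label{start}
\begin{gathered}
u(\cdot+\hat y_i,\cdot+\hat s_i)\to U(x-ct),\\
u<\delta\quad\text{for }x\ge\hat y_i+|b|+1,\ T_0\le t\le\hat s_i .
\end{gathered}
\end{equation}

\emph{Step 2. Chains.} Let $L_0\ge c+1$ be as in Lemma \ref{l6} for $c'=c/2$, and put $L=R+(2+c)L_0$. Call a pair $(y,s)$ \emph{good} if $s\ge2L$ and
\begin{align}
|u(x,t)-U(x-y-c(t-s))|&<\delta/2&&\text{for }|x-y|\le L,\ s-L\le t\le s,\label{g1}\\
u(x,t)&\le\delta&&\text{for }x\ge y+L,\ s-1\le t\le s.\label{g2}
\end{align}
A \emph{chain} is a sequence of good pairs $(y_n,s_n)$, $n=0,1,\dots$, with
$$
s_{n+1}=s_n+1,\qquad c/2\le y_{n+1}-y_n\le3c/2 .
$$
By \eqref{start}, there are chains of any finite length $m+1$: take the pairs $(\hat y_i+cn,\hat s_i+n)$, $-m\le n\le0$, with $i$ large.

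Put $\bar y_n=y_n-R-(1+c)L_0$. By \eqref{g1}, $u>1-\delta$ on the box $[\bar y_n-L_0,\bar y_n+L_0]\times[s_n-L_0,s_n]$. By Lemma \ref{l6}, this inequality persists on the same interval for all later times. Consecutive intervals overlap. Therefore, along any chain,
\begin{equation}\label{sides}
\begin{aligned}
u&>1-\delta&&\text{on }[\bar y_0,\bar y_n]\times[s_n,\infty),\\
u&\le\delta&&\text{on }[y_n+L,\infty)\times[s_0,s_n].
\end{aligned}
\end{equation}

Consider now any sequence of chains, and let $(y,s)=(y_n,s_n)$ be a member of each, with $n\to\infty$. By \eqref{sides}, applied to the preceding members, a limit of the translates of $u$ by $(y,s)$ satisfies the hypothesis of Lemma \ref{l5}(iii). Hence it is a wave $U(x-ct-b)$. By \eqref{g1} and \eqref{delta}, $|b|\le c/2$. Moreover, if $x-y\to+\infty$, then the translates by $(x,s)$ tend to $0$, by \eqref{sides} and Lemma \ref{l3}.

These two facts show that the pair $(y+c+b,s+1)$ is good for all late terms of the subsequence. Indeed, the first fact gives \eqref{g1}, and it gives \eqref{g2} at bounded distances from $y$. The second fact excludes violations of \eqref{g2} at distances tending to infinity. Consequently, there is $n_0$ such that every chain with at least $n_0$ members can be extended by one more pair. So there is an infinite chain.

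\emph{Step 3. Conclusion.} Fix an infinite chain. Let $t_j\to\infty$ and $x_j\ge-ct_j/2$, and choose $n=n(j)$ with $s_n\le t_j<s_n+1$. By Step 2, the limit of the translates by $(x_j,t_j)$ is a wave if $x_j-y_n$ is bounded, and it is $0$ if $x_j-y_n\to+\infty$. If $x_j-y_n\to-\infty$, it is $1$, by \eqref{sides}, \eqref{cone} with $c'=3c/4$, and Lemma \ref{l3}. Under \eqref{FL}, no lower bound on $x_j$ is needed here. It follows that $X(t_j)-y_n$ is bounded, and that the translates by $(X(t_j),t_j)$ converge to $U(x-ct)$. Since the sequences were arbitrary, both assertions follow.
\end{proof}

\subsection{A pointwise error estimate}
Let
$$
T(y)=\sup\{t:\ u(y,t)\le\tfrac12\}
$$
be the time at which the front passes the point $y$. By \eqref{H}, $T$ is locally bounded, and by \eqref{far}, $T(y)\to\infty$ as $y\to+\infty$. For large $y$ we have $u(y,T(y))=1/2$. Proposition \ref{p1} gives $X(t)/t\to c$ and $X(T(y))-y\to0$, and so $cT(y)/y\to1$. Fix $y_0\ge1$ such that $u(y,T(y))=1/2$ and $T(y)\ge y/(2c)$ for $y\ge y_0$. Define the phase
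$$
b(y)=y-cT(y)\ \text{ for }y\ge y_0,\qquad b(y)=0\ \text{ for }y<y_0 .
$$
It is locally bounded, and $b(y)=o(y)$. Put
$$
U_y(x,t)=U(x-ct-b(y)),\qquad d(y,t)=\sup_{|x-y|\le1}|u(x,t)-U_y(x,t)| .
$$
Proposition \ref{p1} implies that
\begin{equation}\label{dsmall}
d(y_j,t_j)\to0\qquad\text{if }t_j\to\infty\text{ and }y_j\ge-ct_j/4,
\end{equation}
and under \eqref{FL} the restriction on $y_j$ can be dropped. Indeed, we have to compare $U(x-X(t_j))$ with $U_{y_j}(x,t_j)$ for $|x-y_j|\le1$. If $y_j$ is bounded above, both tend to $1$. If $y_j\to\infty$, then
$$
X(t_j)-y_j=X(t_j)-X(T(y_j))+o(1).
$$
This equals $c(t_j-T(y_j))+o(1)$ when $t_j-T(y_j)$ is bounded. Otherwise it tends to $\pm\infty$ together with $t_j-T(y_j)$.

Fix $\lambda_1>0$ such that $\lambda_1\le\min\{\lambda,1/2\}$ and
\begin{equation}\label{lam1}
q\iint G(y,\tau)e^{\lambda_1|y|}\,dy\,d\tau<1 .
\end{equation}
For $0<\eta\le\lambda_1/2$, introduce the weight
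$$
\psi(y)=e^{-\eta y}+\int_\R e^{-\eta|y-x|}a(x)\,dx .
$$
Under \eqref{FL}, we replace the first term by $\min\{1,e^{-\eta y}\}$. In both cases, $\psi(y')\le e^{\eta|y-y'|}\psi(y)$ and $H*a\le\psi$. The main estimate of the paper is the following.

\begin{proposition}\label{p2}
There are $\eta\in(0,\lambda_1/2]$ and $N\ge1$ such that
$$
d(y,t)\le Nt^{-\alpha}\psi(y),\qquad y\in\R,\ t>0 .
$$
\end{proposition}

We prepare its proof by two lemmas. For $\ep\ge0$, write $\rho(y,t)=t^{-\alpha}\psi(y)+\ep$.

\begin{lemma}\label{l8}
Suppose that $d\le N\rho$ on $\R\times(0,\infty)$, with $N\ge1$. Then, with $C$ independent of $\eta$, $\ep$ and $N$,
\begin{align}
|b(y)-b(y')|&\le CN\rho(y,1+y_+),&&|y-y'|\le1,\label{B}\\
|u(x,t)-U_y(x,t)|&\le CN\rho(y,t)e^{\lambda_1|x-y|},&&x,y\in\R,\ t>0.\label{C}
\end{align}
\end{lemma}

\begin{proof}
Let $y,y'\ge y_0$ and $|y-y'|\le1$. Evaluating $u-U_{y'}$ at $(y,T(y))$ gives
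$$
|U(b(y)-b(y'))-U(0)|\le d(y',T(y)).
$$
By \eqref{dsmall} and the local boundedness of $b$, the differences $b(y)-b(y')$ are bounded. Hence $|b(y)-b(y')|\le Cd(y',T(y))$, which implies \eqref{B}. If $y$ or $y'$ is less than $y_0$, then \eqref{B} is trivial.

To prove \eqref{C}, join $y$ to $x$ by points $y^0=y,y^1,\dots,y^n=x$, with steps at most $1$ and $n\le1+|x-y|$. Put $z_i=x-ct-b(y^i)$. Then
$$
ct=(x-y^i)+(y^i-b(y^i))-z_i\le C(1+|x-y|)(1+y^i_+)(1+|z_i|).
$$
Together with \eqref{tails} and \eqref{B}, this yields
$$
|U_{y^i}-U_{y^{i+1}}|(x,t)\le\frac{CN\rho(y^i,1+y^i_+)}{(1+|z_i|)^{\alpha}}\le CN\rho(y^i,t)(1+|x-y|).
$$
We sum over $i$ and add $|u-U_x|(x,t)\le N\rho(x,t)$. This gives the bound $CN\rho(y,t)(1+|x-y|)^2e^{\eta|x-y|}$, and \eqref{C} follows.
\end{proof}

\begin{lemma}\label{l9}
Let $d\le N_j\rho_j$, where $N_j\ge1$ and $\rho_j$ has the parameters $\eta_j,\ep_j$. Let $t_j\to\infty$, and suppose that
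$$
\sigma_j:=N_j\rho_j(y_j,t_j)\to0,\qquad y_j-ct_j-b(y_j)\to z_\infty\in[-\infty,\infty].
$$
Assume one of the following:
\begin{itemize}
\item[(a)] $N_j\to\infty$;
\item[(b)] $N_j$ and $\eta_j$ do not depend on $j$, $\ep_j=0$, and $y_j\ge0$.
\end{itemize}
Then a subsequence of $w_j=\sigma_j^{-1}(u-U_{y_j})(\cdot+y_j,\cdot+t_j)$ converges locally uniformly to a function $\phi$ on $\R^2$ with
\begin{equation}\label{lin}
\phi=K\bigl(\gamma(z_\infty+x-ct)\,\phi\bigr)+g(x),\qquad|\phi|\le Ce^{\lambda_1|x|}.
\end{equation}
Here $g=0$ in the case {\rm(a)}, and in the case {\rm(b)}
$$
g(x)=\lim_{j\to\infty}\frac{t_j^{-\alpha}(H*a)(y_j+x)}{\Gamma(1-\alpha)\sigma_j}.
$$
\end{lemma}

\begin{proof}
We have
$$
u-U_{y_j}=K\bigl(F(u)-F(U_{y_j})\bigr)+Sa .
$$
We evaluate this at a bounded distance from $(y_j,t_j)$, and split the first term according to the time $\tau$ at which $F(u)-F(U_{y_j})$ is taken.

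For $\tau\le0$ we have $u=0$, and by \eqref{tails},
$$
U_y(x,\tau)\le Ce^{\lambda_1|x-y|}\min\{1,e^{-\lambda_1(y-b(y)-c\tau)}\}.
$$
By \eqref{G}, these times contribute $O(t_j^{-\alpha})$ if $y_j<0$, and they contribute $O(t_j^{-1-\alpha}e^{-\eta_jy_j})$ if $y_j\ge0$. This is $O(\sigma_j/N_j)$ and $O(\sigma_j/t_j)$, respectively. By \eqref{G} and \eqref{C}, the times $0<\tau\le t_j/2$ contribute at most
$$
Ct_j^{-1-\alpha}N_j\int_0^{t_j/2}\rho_j(y_j,\tau)\,d\tau\le Ct_j^{-\alpha}\sigma_j .
$$
By \eqref{S}, the translate of $Sa/\sigma_j$ is $O(1/N_j)$ in the case (a). In the case (b), it differs by $o(1)$ from the functions in the definition of $g$. These are locally bounded and equicontinuous, since $|(H*a)'|\le\sqrt M\,H*a$. Thus, locally uniformly and along a subsequence,
$$
w_j=K\bigl(\gamma_jw_j1_{\{t>-t_j/2\}}\bigr)+g+o(1).
$$
Here $\gamma_j\in[1/2,3/2]$ is the difference quotient of $F$ between the translates of $u$ and $U_{y_j}$. By \eqref{C}, $|w_j|\le Ce^{\lambda_1|x|}$ for $t>-t_j/2$. As $\sigma_j\to0$, we get $\gamma_j\to\gamma(z_\infty+x-ct)$. The lemma follows from equicontinuity and dominated convergence.
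\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
For $\ep>0$, the number $N(\eta,\ep)=\sup d/\rho$ is finite, because $d\le1$. Suppose that the proposition is false. Then $N(\eta,\ep)\to\infty$ as $\ep\to0$, for every $\eta$.

Fix $\eta$, and consider points $(y,t)$ at which $d\ge N(\eta,\ep)\rho/2$. By Lemma \ref{l1}(ii) with $\tilde a=0$, by \eqref{tails}, and since $b(y)=o(y)$, we have $d\le C_Tt^{-\alpha}\psi$ for $t\le T$. Hence $t\to\infty$ at these points as $\ep\to0$. If \eqref{FL} does not hold, then $d\le1$ gives $t^{-\alpha}e^{-\eta y}\le1$ at these points, and so $y\ge-ct/4$ for small $\ep$.

We can therefore choose $\eta_j\to0$, $\ep_j>0$ and $(y_j,t_j)$ such that $N_j=N(\eta_j,\ep_j)\to\infty$, $t_j\to\infty$ and, by \eqref{dsmall},
$$
\sigma_j=N_j\rho_j(y_j,t_j)\le2d(y_j,t_j)\to0 .
$$
Lemma \ref{l9}(a) gives a solution $\phi$ of \eqref{lin} with $g=0$ and
$$
\sup_{|x|\le1}|\phi(x,0)|\ge\tfrac12 .
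$$
If $z_\infty=\pm\infty$, then $|\phi|\le qK|\phi|$. By \eqref{lam1}, this implies $\phi=0$, a contradiction.

Let $z_\infty$ be finite. Then $y_j\to\infty$ and $t_j-T(y_j)\to-z_\infty/c$. By \eqref{B}, we may assume that $(b(y_j+n)-b(y_j))/\sigma_j\to\beta_n$ for every integer $n$. Write
$$
u-U_{y_j}=(u-U_{y_j+n})+(U_{y_j+n}-U_{y_j}).
$$
Since $\eta_j\to0$ and $t_j\to\infty$, we have $\rho_j(y_j+n,t_j+t)/\rho_j(y_j,t_j)\to1$. Hence
$$
|\phi-\beta_nV(z_\infty+x-ct)|\le1\qquad\text{for }|x-n|\le1 .
$$
After a shift in time, Lemma \ref{l7} shows that $\phi$ is a multiple of $V(z_\infty+x-ct)$. But $u=U_{y_j}$ at the point $(y_j,T(y_j))$, so $\phi(0,z_\infty/c)=0$. Therefore $\phi=0$, again a contradiction.
\end{proof}

We now fix $\eta$ and $N$ as in Proposition \ref{p2}. Then \eqref{B} and \eqref{C} hold with $\ep=0$. The weight $\psi$ is bounded on $[0,\infty)$, and under \eqref{FL} it is bounded on $\R$.

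\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $u(X(t),t)=1/2$, Proposition \ref{p2} gives
\begin{equation}\label{Xb}
X(t)=ct+b(X(t))+O(t^{-\alpha}).
\end{equation}
Let $x\ge0$ and $z=x-X(t)$. Summing \eqref{B} between $x$ and $X(t)$, we obtain
$$
|b(x)-b(X(t))|\le Ct^{-\alpha}(1+|z|).
$$
Hence $x-ct-b(x)=z+\Delta$ with $|\Delta|\le Ct^{-\alpha}(1+|z|)$. By \eqref{tails}, $|U(z+\Delta)-U(z)|\le Ct^{-\alpha}$ for large $t$. Since also $d(x,t)\le Ct^{-\alpha}$, the upper bound in \eqref{rate} follows.

Under \eqref{FL}, we have $d(x,t)\le Ct^{-\alpha}$ for $x<0$ as well. There both $U(x-ct)$ and $U(x-X(t))$ differ from $1$ by $O(t^{-\alpha})$, by \eqref{tails}. So the upper bound holds on $\R$.

For the lower bound, apply Lemma \ref{l9}(b) with $y_j=0$ and any $t_j\to\infty$. Then $z_\infty=-\infty$, so $\phi=F'(1)K\phi+g$. Here $g$ is a fixed positive multiple of $H*a$, and it is positive because $a$ does not vanish almost everywhere. The negative part of $\phi$ satisfies $\phi^-\le qK\phi^-$, so it vanishes by \eqref{lam1}. Hence $\phi\ge g$, and we conclude that
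$$
\liminf_{t\to\infty}t^\alpha\bigl(u(0,t)-U(-ct)\bigr)>0 .
$$
Finally, $U(-ct)-U(-X(t))=o(t^{-\alpha})$, by \eqref{tails} and $X(t)-ct=o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\chi(y)=y^{-\alpha}\psi(y)$. For $x,y\ge1$ we have $y^{-\alpha}\le x^{-\alpha}(1+|x-y|)$. So Fubini's theorem gives
\begin{equation}\label{chi}
\int_1^r\chi(y)\,dy\le C(I(r)+1).
\end{equation}
If $I(\infty)<\infty$, then by \eqref{B} the oscillations of $b$ over the intervals $[n,n+1]$ are summable. Hence $b(y)$ has a finite limit, and by \eqref{Xb} so does $X(t)-ct$. It remains to treat the case $I(\infty)=\infty$.

\emph{Step 1. An invariant measure.} On the space $C_0(\R)$ of continuous functions vanishing at infinity, define
$$
(\TT\varphi)(z)=\iint G(y,\tau)\,(\gamma\varphi)(z')\,dy\,d\tau,\qquad z'=z-y+c\tau .
$$
This is the convolution of $\gamma\varphi$ with a probability density. The splitting $\gamma=\min\{\gamma,q\}+(\gamma-q)^+$ represents $\TT$ as the sum of an operator of norm at most $q$ and a compact operator. So $1-\TT$ is a Fredholm operator of index zero. Since $\TT V=V$, there is a nonzero finite signed measure $\nu$ with $\TT^*\nu=\nu$. The measure $\TT^*|\nu|-|\nu|$ is nonnegative, and the integral of $V>0$ against it is zero. So it vanishes. Replacing $\nu$ by a multiple of $|\nu|$, we may assume that $\nu$ is a probability measure. Then
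\begin{equation}\label{inv}
\int\TT\varphi\,d\nu=\int\varphi\,d\nu
\end{equation}
for all bounded Borel functions $\varphi$.

\emph{Step 2. The flux.} In this step, we write functions on $\R^2$ in the coordinates $(x,z)$, where $z=x-ct$. For $r\in\R$, put
$$
Q_r[\phi]=\int\!\!\iint G(y,\tau)\gamma(z')\Bigl(\int_{r-y}^r\phi(x,z')\,dx\Bigr)dy\,d\tau\,d\nu(z).
$$
By \eqref{G},
\begin{equation}\label{Qb}
|Q_r[\phi]|\le C\sup_{x,z}e^{-\lambda_1|x-r|}|\phi(x,z)| .
\end{equation}
If $\phi$ satisfies \eqref{lin} with $z_\infty=0$, then \eqref{inv} gives
\begin{equation}\label{Qd}
\frac{d}{dr}Q_r[\phi]=\int\bigl(\phi-K(\gamma\phi)\bigr)(r,z)\,d\nu(z)=g(r).
\end{equation}
The number
$$
m:=Q_r[V]=\int\!\!\iint G(y,\tau)\,y\,(\gamma V)(z')\,dy\,d\tau\,d\nu(z)
$$
does not depend on $r$. Substitute $y=z-z'+c\tau$. Since $zV(z)$ is bounded, the terms with $z$ and $z'$ converge absolutely. By $\TT V=V$ and \eqref{inv}, both equal $\int zV\,d\nu$, and so they cancel. Thus $m>0$, and we define
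\begin{equation}\label{kappa}
\kappa=\frac{c^\alpha}{\Gamma(1-\alpha)Mm},\qquad
m=c\int\!\!\iint\tau\,G(y,\tau)(\gamma V)(z')\,dy\,d\tau\,d\nu(z).
\end{equation}
This constant depends only on $\alpha$ and $f$.

\emph{Step 3. Increments of the phase.} Fix $\Lambda\ge1$ and let $y_j\to\infty$. Apply Lemma \ref{l9}(b) with $t_j=T(y_j)$, so that $z_\infty=0$. By \eqref{B}, we may assume that
$$
\frac{b(y_j+\Lambda)-b(y_j)}{\sigma_j}\to\beta,\qquad\frac{\psi(y_j+\Lambda)}{\psi(y_j)}\to\psi_\Lambda .
$$
The estimate \eqref{C}, used with $y=y_j$ and with $y=y_j+\Lambda$, gives
$$
|\phi|\le Ce^{\lambda_1|x|},\qquad|\phi-\beta V|\le C\psi_\Lambda e^{\lambda_1|x-\Lambda|}.
$$
By \eqref{Qb} and \eqref{Qd}, it follows that
$$
\Bigl|m\beta-\int_0^\Lambda g\,dx\Bigr|=\bigl|Q_0[\phi]-Q_\Lambda[\phi-\beta V]\bigr|\le C(1+\psi_\Lambda),
$$
where $C$ does not depend on $\Lambda$ or on the sequence. Since the sequence was arbitrary, for all sufficiently large $y$ we have
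$$
\Bigl|m\bigl(b(y+\Lambda)-b(y)\bigr)-\frac{T(y)^{-\alpha}}{\Gamma(1-\alpha)}\int_y^{y+\Lambda}H*a\,dx\Bigr|\le C\bigl(\chi(y)+\chi(y+\Lambda)\bigr).
$$
Because $H$ decays exponentially and has integral $1/M$,
$$
\Bigl|\int_y^{y+\Lambda}H*a\,dx-\frac1M\int_y^{y+\Lambda}a\,dx\Bigr|\le C\bigl(\psi(y)+\psi(y+\Lambda)\bigr).
$$
Moreover, $\int_y^{y+\Lambda}a\,dx\le e^{\eta\Lambda}\psi(y)$, and $T(y)^{-\alpha}=(1+o(1))c^\alpha x^{-\alpha}$ for $y\le x\le y+\Lambda$. Put $D=b-\kappa I$. We conclude that there is $y_\Lambda\ge1$ such that
\begin{equation}\label{block}
|D(y+\Lambda)-D(y)|\le C_1\bigl(\chi(y)+\chi(y+\Lambda)\bigr),\qquad y\ge y_\Lambda,
\end{equation}
with $C_1$ independent of $\Lambda$.

\emph{Step 4. Summation.} Let $r$ be large. By averaging, there is a point $y\in[y_\Lambda,y_\Lambda+\Lambda)$ such that
$$
\sum_{n\ge0,\ y+n\Lambda\le r}\chi(y+n\Lambda)\le\frac1\Lambda\int_1^r\chi\,dx .
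$$
We sum \eqref{block} along this progression. By \eqref{B}, the oscillation of $D$ over an interval of length $\Lambda$ is at most $C\Lambda$. Hence \eqref{chi} gives
$$
|D(r)|\le C_\Lambda+C\Lambda^{-1}(I(r)+1),
$$
where $C$ does not depend on $\Lambda$. Letting first $r\to\infty$ and then $\Lambda\to\infty$, we obtain $b(r)/I(r)\to\kappa$. By \eqref{Xb}, $X(t)-ct\sim\kappa I(X(t))$. Finally,
$$
|I(X(t))-I(ct)|\le Ct^{-\alpha}|X(t)-ct|,
$$
so $I(X(t))\sim I(ct)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Theorem \ref{t1} and the strict monotonicity of $U$, the stated uniform convergence is equivalent to $X(t)-ct\to b$. Both assertions now follow from Theorem \ref{t2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
There is $\eta'>0$ with $\psi(x)\le Ce^{-\eta'x}$ for $x\ge0$. By \eqref{B}, the phase has a limit $b_\infty$, and
$$
|b(x)-b_\infty|\le C(1+x)^{-\alpha}e^{-\eta'x},\qquad x\ge0 .
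$$
Put $z=x-ct-b_\infty$. Then $t\le C(1+x)(1+|z|)$, and so \eqref{tails} gives
$$
|U_x(x,t)-U(z)|\le Ct^{-\alpha}e^{-\eta'x}.
$$
It remains to add the estimate of Proposition \ref{p2}.
\end{proof}

\section{Conclusions and remarks}

We have shown that the bistable time-fractional equation selects the same profile and the same speed for all front-like initial values. In this respect it behaves like the parabolic equation. The memory has two effects that the parabolic equation does not have. It leaves an error of exact order $t^{-\alpha}$ near the origin. It also makes the position of the front depend, without bound, on the part of the initial value that the front has crossed. For example, if $a(x)$ is a positive multiple of $x^{-k}$ for large $x$, then the displacement $X(t)-ct$ converges for $k>1-\alpha$. It grows like $\log t$ for $k=1-\alpha$, and like $t^{1-\alpha-k}$ for $0<k<1-\alpha$.

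Proposition \ref{p2} is more precise than Theorem \ref{t1}. It bounds the error at a point $x$ by $t^{-\alpha}$ times an exponentially weighted average of $a$ around $x$, up to a term that is exponentially small in $x$. This requires the phase to be a function of the position. The natural description of a front with memory is thus its passage time $T(x)$.

The case $\int_0^1f<0$ is reduced to ours by replacing $u$ with $1-u$. The balanced case $\int_0^1f=0$ is not covered, since we use $c>0$ throughout. Neither are monostable nonlinearities, for which Lemma \ref{l3}(ii) fails, or curved fronts in higher dimensions. The proofs use the Caputo derivative mainly through the positivity of $G$ and the estimates \eqref{G}, \eqref{S} and \eqref{tails}. We therefore expect similar results for the multi-term and distributed-order equations mentioned at the end of \cite{LY}, with $t^{-\alpha}$ replaced by the corresponding memory kernel, but we have not proved them.

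\end{document}
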